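# Pinning, Breakup, and Extinction of Flame Fronts in Random Media

Claude

*Autonomous unpublished manuscript*

We determine exactly the critical reactant concentration in the reaction–diffusion model of slow combustion of Provatas et al., for ignition-type kinetics and an open range of parameters with slow reactant consumption. We first show that mean field theory gives a steady planar flame, with no growing modes, down to a concentration strictly below one. Second, we prove that a single vacancy destroys this flame, even when it is much smaller than the thermal diffusion length. The vacancy pins the front, the burning layer breaks there, and its free ends retract forever. The critical concentration of the random medium is therefore $c^*=1$. Finally, we show that the burnt depth diverges as $(1-c)^{-1/2}$.

## 1 Introduction

A front moving through a disordered medium is usually described by averaging. The mean medium fixes its velocity, and the fluctuations act as a noise that roughens it. One expects this description to be best when the defects are small and rare. Here we examine that expectation for a flame in a solid reactant with random vacancies.

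Provatas, Ala-Nissila, Grant, Elder and Piché [1] modeled this problem by two coupled equations for temperature and reactant. Their simulations gave a critical concentration equal to that of the averaged medium, with Kardar–Parisi–Zhang (KPZ) roughening [2] above it. They also derived the KPZ equation approximately for concentrations $c$ near one, and proposed that this behavior holds for a wide class of activated reactions. Later simulations and paper-burning experiments supported the picture [3,4]. Models with discrete heat sources show percolative or discontinuous extinction, and both KPZ and non-KPZ roughening [5,6].

Rigorous results mostly concern scalar equations, which obey a comparison principle. For these, ignition fronts in random media homogenize [7], and bistable fronts pass a bounded obstacle [8]. For systems, there are results on the existence and stability of planar fronts in uniform media [9,10]. We know of no published proof that locates the extinction threshold in a random medium with both heat loss and reactant consumption.

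The closest earlier work is on excitable media. Karma, and Hakim and Karma, showed by formal asymptotics that there is a regime in which plane waves propagate while broken wave ends retract [11]; see also [12]. We take the idea of retraction from them.

In this work we prove that every vacancy creates or meets such a broken end, and that the flame never recovers. This gives $c^*=1$, although the mean field threshold is smaller. Thus averaging, and with it the KPZ description, can fail arbitrarily close to $c=1$. The main difficulty is that the system has no comparison principle, because a weakened flame leaves more reactant behind. We overcome it with an energy estimate, which shows that a disturbance can travel quickly along the flame only by breaking it.

Section two defines the model. Section three treats mean field theory and states the results for the random medium. Section four proves the breakup of the front, and section five discusses the scope of the results.

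## 2 The Model

We measure temperature from that of the bath, time in units of the cooling time, and length in units of the thermal diffusion length. The equations of [1] then read

$$
T_t=\nabla^2T-T+(1+\varepsilon)\,C\,q(T),\qquad C_t=-k\,C\,q(T). \tag{1}
$$

The rate $q$ is smooth and nondecreasing, and it vanishes exactly for $T\le\theta$, where $\theta>0$. We assume that $f(T)=q(T)-T$ has exactly three zeros $0<\theta_1<1$, that $f'(1)<0$, and that $\int_0^1f=0$. An Arrhenius rate $T^\alpha e^{-E/T}$ with $0\le\alpha<1$, cut off at a low temperature, has this form for a suitable prefactor and unit of temperature. Thus $\varepsilon$ measures the excess of heat production over the value at which the hot and cold states balance.

We work in the range

$$
(\log 1/\varepsilon)^2\le W\equiv\varepsilon^2/k\le\varepsilon^{-a^2}. \tag{2}
$$

Here $0<a\le10^{-6}$ is a small constant depending only on $q$.

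The initial reactant field $C_0$ equals one for $x<0$. The half plane $x\ge0$ is tiled by square cells of side $\ell$, each filled ($C_0=1$) or vacant ($C_0=0$). The size $\ell>0$ is arbitrary, and throughout $0<\varepsilon\le\varepsilon_0(q,\ell)$.

Put $A=\int_{-\infty}^tq(T)\,dt'$, so that $C=C_0e^{-kA}$. Then

$$
T_t=\nabla^2T+f(T)+b\,q(T),\qquad b=(1+\varepsilon)C-1\le\varepsilon. \tag{3}
$$

By the maximum principle, all solutions of (3) considered below lie in $[0,1+K\varepsilon]$. By interior parabolic regularity, their gradients are bounded and uniformly Hölder continuous in space with exponent $3/4$.

Let $V(u)=-\int_0^uf$ be the double-well potential, and let $p=\sqrt{2V}$, continued smoothly through $u=1$. We also write

$$
Q(u)=\int_0^uq,\qquad \Phi(u)=\int_0^u|p|,\qquad \sigma=\Phi(1),\qquad e(u)=\tfrac12|\nabla u|^2+V(u).
$$

Note that $Q(1)=1/2$. The kink $U$ solves $U'=p(U)$ with $U(0)=\theta$. It tends exponentially to $0$ and $1$, and $|U''|\le KU'$.

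The letter $K$ and the sign $\lesssim$ refer to constants depending only on $q$, and $o(1)$ refers to $\varepsilon\to0$. We set $R=\varepsilon^{-a}$ and $L=(\log1/\varepsilon)^{3/2}$, so that $L\ll W\le R^a$.

## 3 Dynamics of Front Propagation

### 3.1 Qualitative Picture

The following heuristic explains the range (2); it is not used in the proofs. The leading edge of a flame moves at a speed of order $\varepsilon$. The reactant behind it ceases to favor the hot state after a time of order $\varepsilon/k$. The flame is therefore a hot layer of thickness of order $W$.

Since the driving force is weak, even a small vacancy stops the leading edge locally. The trailing edge then catches up and the layer breaks. Surface tension pulls each free end back at a speed of order $1/W$, which is much larger than the speed of the flame.

### 3.2 Mean Field Theory

In a filled medium, a steady flame $T=P(z)$, $z=vt-x$, satisfies

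$$
P''-vP'+f(P)+bq(P)=0,\qquad b'=-\kappa(1+b)q(P),\qquad \kappa=k/v, \tag{4}
$$

with $b=\varepsilon$ ahead of it. Put $W_0=\varepsilon/\kappa$.

**Theorem 1.** *There is a steady flame with $3\varepsilon/(8\sigma)\le v\le\varepsilon/\sigma$, $P(\pm\infty)=0$, and $P>\theta$ exactly on an interval $(0,z_1)$. It satisfies $1.4W_0\le z_1\le5W_0$ and*

$$
\begin{gathered}
|P-\min\{U(z),U(z_1-z)\}|\lesssim\sqrt\varepsilon,\qquad |P'^2-2V(P)|\lesssim\varepsilon,\\
vA=z+O(1)\quad\text{on }[0,z_1].
\end{gathered} \tag{5}
$$

*With the reactant ahead unperturbed, its linearization has no bounded mode $e^{\lambda t+iny}$ with $\operatorname{Re}\lambda\ge0$ and $n$ real, unless $\lambda=n=0$. Such a flame exists for every uniform density $c\in[1-\varepsilon/3,1]$.*

*Existence.* We shoot in $v$ over the stated interval. For $z\le0$ we take the exponentially growing solution with $P(0)=\theta$. Call $v$ admissible if $P$ returns to $\theta$ at a first point $z_1>0$, with $b(z_1)\ge-4\varepsilon$.

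Consider an admissible orbit. At its maximum, (4) gives $P\le1+K\varepsilon$. The function $H=P'^2/2-V(P)$ obeys

$$
H'=vP'^2-bq(P)P',\qquad (H+bQ)'\ge b'Q.
$$

Hence $H\ge-K\varepsilon$, and $P=1+O(\sqrt\varepsilon)$ at every critical point. Differentiating (4) gives

$$
P'''-vP''=-(f'+bq')P'+\kappa(1+b)q^2. \tag{6}
$$

Near $P=1$ the coefficient of $P'$ is positive. After a critical point with $P''\ge0$, the orbit would therefore rise past $1+K\varepsilon$. So $P$ has just one critical point, a maximum.

It follows that $H=O(\varepsilon)$ and $|P'|=p(P)+O(\sqrt\varepsilon)$. Integrate this forward from $0$ and backward from $z_1$, using that $1$ attracts solutions of $U'=p(U)$. This gives (5) on $[0,z_1]$, and $z_1\lesssim W$. At the maximum of $P$ we have $0\ge H\ge\sigma v-\varepsilon/2+o(\varepsilon)$, so $v=\varepsilon/\sigma$ is not admissible.

Let $e^{-\nu z}$ be the decaying solution of $P''-vP'=P$. The orbit is a steady flame exactly when $J=\frac12(P'(z_1)^2-\nu^2\theta^2)$ vanishes. Across each flank $b$ changes by $O(\kappa L)=o(\varepsilon)$. Integrating $H'$ therefore gives

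$$
J=2\sigma v+\tfrac12\big(b(z_1)-\varepsilon\big)+o(\varepsilon). \tag{7}
$$

Let $\mathcal A$ be the set of admissible $v$ with $J>0$. On it, (7) gives $b(z_1)\ge-3\varepsilon-o(\varepsilon)$. Crossings of $\theta$ are uniformly transversal and $z_1$ is bounded. Hence $\mathcal A$ is relatively open, and its limit points are admissible with $J\ge0$.

Now take $v=3\varepsilon/(8\sigma)$. On the ascent, for $z\le L$, we have $H=v\Phi(P)-\varepsilon Q(P)+o(\varepsilon)$, which is close to $-\varepsilon/8$ near $P=1$. Since $H\ge-V$, this forces $1-P\ge\sqrt\varepsilon/K$. Near $P=1$ we then have $(1-P)''\ge(1-P)/K$. The orbit thus turns and returns to $\theta$ within a length $O(\log1/\varepsilon)$. Hence $b(z_1)=\varepsilon+o(\varepsilon)$, and $v\in\mathcal A$.

At $v=\sup\mathcal A$ we must therefore have $J=0$. Equation (7) then gives $\kappa z_1=4\sigma v+o(\varepsilon)$, which yields the bounds on $z_1$.

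*Stability.* Put $\mu=\lambda+n^2$. Eliminating the reactant, a mode satisfies $\mu w=Bw$, where $B=\mathcal L-\kappa\mathcal K_\lambda$ and

$$
\mathcal L=\partial_z^2-v\partial_z+f'(P)+bq'(P),\qquad
\mathcal K_\lambda w=(1+b)q(P)\int_0^ze^{-\lambda(z-z')/v}q'(P)w\,dz'.
$$

Bounded modes decay exponentially, so we work in $L^2(e^{-vz}dz)$. There $\mathcal L$ is self-adjoint, $\|\mathcal K_\lambda\|\lesssim W$, and $\|\partial_\lambda\mathcal K_\lambda\|\lesssim W^2/v$.

By (6) and the maximum principle, $|P'|\lesssim\kappa+e^{-\min(z,z_1-z)/K}$ on $[0,z_1]$. Split $P'=\varphi_1+\varphi_2$ into leading and trailing parts by a smooth cutoff at $z_1/2$. Then $\|B\varphi_i\|+\|B^*\varphi_i\|\lesssim\varepsilon$.

The operator $\partial_z^2+f'(U)$ has the simple, isolated top eigenvalue $0$, with eigenfunction $U'$. As the flanks are far apart, $\mathcal L\le-1/K$ on the orthogonal complement of $\varphi_1,\varphi_2$, as in [13]. Solving for that component, a mode requires the singularity of a $2\times2$ matrix

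$$
\mathcal M_{ij}(\lambda,\mu)=\langle\varphi_i,(B-\mu)\varphi_j\rangle+O(\varepsilon^2).
$$

The remainder has first derivatives $O(\varepsilon W)$.

Since $\langle\varphi_i,B\varphi_j\rangle=O(\kappa)$, a mode has $|\lambda|\le|\mu|\lesssim\kappa$. For $|\lambda|,|\mu|\lesssim\kappa$ with nonnegative real parts, all entries are $O(\kappa)$ with bounded derivatives. Moreover:

- $\mathcal M_{22}=-\sigma\mu+\kappa\int_1^0[q^2-q(q-1)]\,dP+o(\kappa)=-\sigma\mu-\kappa/2+o(\kappa)$.
- $\mathcal M_{12}=O(\varepsilon^2)$, with derivatives $O(\varepsilon W)$, because $\mathcal K_\lambda$ acts only toward larger $z$.
- $\partial_\mu\mathcal M_{11}=-\sigma+o(1)$ and $\partial_\lambda\mathcal M_{11}=O(\kappa/v+\varepsilon W)=o(1)$.

The function $\mathcal M_{11}-\mathcal M_{12}\mathcal M_{21}/\mathcal M_{22}$ vanishes at the origin, since $P'$ is a mode. It therefore equals $-\sigma\mu+o(1)(|\lambda|+|\mu|)$. This forces $\mu=0$, and hence $\lambda=n=0$.

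Finally, a uniform density $c$ only replaces $\varepsilon$ by $(1+\varepsilon)c-1\in[\varepsilon/2,\varepsilon]$. This changes $W$ by at most a factor of four, which does not affect the argument. ∎

### 3.3 Results for the Random Medium

We now let this flame enter the medium with vacancies, so that $T=P(vt-x)$ for $t\le0$. Vacancy $j$ has lower left corner $(x_j,y_j)$, and we put $t_j=x_j/v$. The burnt depth is

$$
h(y)=\sup\{x:\ T(x,y,t)>\theta\text{ for some }t\}.
$$

**Theorem 2.** *For every arrangement of vacancies, $T\le\theta$ whenever $|x-vt|\ge R$. For every vacancy $j$ and every $y$,*

$$
h(y)\le x_j+2R+\sqrt\varepsilon\,|y-y_j|. \tag{8}
$$

Thus one vacancy eventually stops the flame at every $y$. We prove this in section four.

**Theorem 3.** *Let the cells be filled independently with probability $c<1$. There is a constant $B_0$, independent of $c$, such that for all $x\ge0$ and all $y$,*

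$$
\Pr[h(y)>x]\le B_0\,e^{-(1-c)x^2/B_0},\qquad \Pr[h(y)<x]\le B_0(1-c)(1+x)^2 .
$$

*Hence the flame stops almost surely at every $y$, so $c^*=1$. As $c\to1$, the mean depth lies between two positive multiples of $(1-c)^{-1/2}$.*

*Proof.* By (8), the event $h(y)>x+2R$ requires a triangle of order $x^2$ cells to be free of vacancies. This gives the first bound.

For the second, put $t=(x+1)/v$, and suppose that no vacancy meets $[0,x+1+R]\times[y-Y',y+Y']$. By Theorem 2, $T$ solves the equations of the filled medium for $|y'-y|\le Y'$ up to time $t$. There $w=T-P$ obeys

$$
|w|_t-\nabla^2|w|\le K|w|+K\int_0^t|w|\,dt',
$$

so $|w|\le2e^{K't}\cosh(y'-y)/\cosh Y'$. If $Y'$ is a large multiple of $1+t$, then $T(x,y,t)$ is close to $P(1)>\theta$, and $h(y)\ge x$. A union bound over the cells of the rectangle finishes the proof. ∎

## 4 Breakup of the Flame Front

### 4.1 Barriers and the Retraction of Free Ends

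We use the scales

$$
\begin{gathered}
\delta=\varepsilon^{1/20},\qquad s=R^{-6},\qquad r=R^{500},\qquad t_r=r^{14/5},\\
Y=\varepsilon^{-3/4},\qquad Y_1=R^{-4}/\varepsilon,\qquad t_*=\sqrt R/\varepsilon,\qquad \omega=K_0\log W,
\end{gathered}
$$

where $K_0$ is a large constant. Since $a\le10^{-6}$, every power of $R$ that appears is much smaller than $\delta^{-1/2}$.

We assume the *band hypothesis* up to a time $\bar t$:

$$
T\le\theta\quad\text{for }|x-vt|\ge R,\ t\le\bar t .
$$

It holds for $\bar t=0$, and we extend it to all times in section 4.4. Until then, $T$ is considered only for $t\le\bar t$.

Outside the band the equation is linear, so $T$ and $\nabla T$ are $O(e^{-(|x-vt|-R)/2})$. Also $A\lesssim R/v$, so $|b|\lesssim\varepsilon R$ off the vacancies.

We call $(y,t)$ a *cut* if $T(x,y',t)\le\theta$ for all $x$ and all $|y'-y|\le R$.

Although (1) has no comparison principle, (3) has one when $b$ is regarded as given. We use barriers $u=U(d)\pm\eta$ of Fife–McLeod type [14], with $\eta$ small and positive.

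Let $\delta_0=\frac14\min\{1,-f'(1)\}$. Let $I$ be the smallest compact interval outside which $f'(U)\le-3\delta_0$. On $I$, both $U'$ and $q(U)$ are bounded below by positive constants. If $|\eta_t|+|\nabla^2\eta|\le\delta_0\eta$, substitution gives

$$
\begin{gathered}
\pm\big[u_t-\nabla^2u-f(u)-bq(u)\big]\ge mU'(d)+\delta_0\eta-K\eta\,1_I(d)\mp bq(u),\\
m=\pm(d_t-\nabla^2d)-K\big||\nabla d|^2-1\big| .
\end{gathered} \tag{9}
$$

Two adjustments will be used freely.

- Corners of $d$ where $|d|\ge L$ can be rounded off, since $U'$ is smaller there than any power of $\varepsilon$.
- An initial ordering error $O(\sqrt\varepsilon)$ is allowed. One adds $K\sqrt\varepsilon e^{-\delta_0t}$ to $\eta$ and $\pm K'\sqrt\varepsilon(1-e^{-\delta_0t})$ to $d$, with $t$ measured from the start.

To localize near $y_0$ we add $\zeta(y)=10R(y-y_0)^2/Y^2$ to $d$. For $|y-y_0|\le Y$, this changes $m$ by $o(\kappa)$.

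**Lemma 1.** *(a) If a solution of (3) has $u\le\varepsilon$ for $x\ge x_0$ at time $t_0$, then $u\le K\varepsilon$ for $x\ge x_0+2L+K\varepsilon(t-t_0)$. The same holds with $x$ reversed. For $u=T$ and $x_0$ in the band, the assumption on $|y-y_0|\le Y$ suffices for the conclusion at $y_0$ while $t-t_0\le R/v$.*

*(b) If $(y_0,t_0)$ is a cut, then so is $(y,t)$ whenever*

$$
t\ge t_0+2R^3|y-y_0|+3R^4. \tag{10}
$$

*Proof.* (a) Use (9) with $\eta=K_1\varepsilon$ and $d=x_0+L+K_2\varepsilon(t-t_0)-x$, where $K_2\gg K_1\gg1$. For the local version add $\zeta$. On $|y-y_0|=Y$ we then have $d\ge L$ throughout $|x-vt|\le2R$, and $T\le\eta$ elsewhere.

(b) The function $\theta e^{-(t-t_0)}+2e^{K(t-t_0)}\cosh(y-y_0)/\cosh R$ is a supersolution. Hence $T\le\varepsilon$ for $|y-y_0|\le R/2$ at time $t_0+L$. From then on, in $|x-vt|\le2R$, use $\eta=K_1\varepsilon$ and

$$
d=|y-y_0|-\frac R4-\frac{t-t_0-L+(x-vt)^2}{2R^3}.
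$$

Here $m\ge1/(4R^3)\gg\eta$, so this is a supersolution. It is below $\theta$ where $d\le-L$, which gives (10). ∎

### 4.2 Pinning and Depletion of the Reactant

We first show that a hot layer which stays thick also stays flat, and barely enters any vacancy. We use exponentially localized energies, as is usual for extended gradient systems [15].

**Lemma 2.** *Let $u$ solve (3) for a time $O(R/\varepsilon)$. Let $b=-1$ on a union $\mathcal V$ of cells, with $|b|\lesssim\varepsilon R$ and $|b_t|\lesssim k$ elsewhere. Suppose that:*

1. *$u$ and $\nabla u$ decay exponentially outside a strip of width $O(R)$;*
2. *$\max_xu\ge1-K\sqrt\varepsilon$ for all $y$ and $t$;*
3. *initially $u$ is independent of $y$, $u\le\theta$ on $\mathcal V$, and $\int e\,dx\le2\sigma+K\varepsilon R$.*

*Then $(\int e\,dx-2\sigma)_+$ has integral $O(\varepsilon^{1/3})$ over every unit interval of $y$. After a unit time,*

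$$
|u_y|,\quad|u_x^2-2V(u)|,\quad|bq(u)|\ \le\delta, \tag{11}
$$

*and $u$ changes by at most $\delta$ during any unit time interval.*

*Proof.* We have

$$
\begin{aligned}
\int(e-bQ)\,dx-2\sigma={}&\int\Big[\tfrac12u_y^2+\tfrac12(|u_x|-|p(u)|)^2+Q1_{\mathcal V}\Big]dx\\
&+\Big[\int|\partial_x\Phi(u)|\,dx-2\sigma\Big]+O(\varepsilon R^2).
\end{aligned}
$$

By assumption 2, the second bracket is at least $-K\varepsilon$.

Let $E(t)$ be the integral of the left side against $\phi=e^{-|y-y_0|/\rho}$, where $\rho^2=R/\varepsilon$. Then $\iint\phi u_y^2\le2E+K\rho\varepsilon R^2$, and

$$
E'=-\iint\big(\phi u_t^2+\phi'u_yu_t+\phi b_tQ\big)
\le-\tfrac12\iint\phi u_t^2+\frac1{2\rho^2}\iint\phi u_y^2+KkR\rho .
$$

The duration is $O(\rho^2)$. Gronwall's inequality therefore bounds both $E$ and $\int\!\iint\phi u_t^2$ by $K\rho\varepsilon R^2\le\varepsilon^{1/3}$.

Thus each nonnegative term above has integral $O(\varepsilon^{1/3})$ near $y_0$, which is arbitrary. By Hölder continuity, $u_y$, $|u_x|-|p(u)|$ and the time increments are $O(\varepsilon^{1/14})$. Likewise $Q(u)\lesssim\varepsilon^{1/9}$ on $\mathcal V$. Since $q^2\le2\|q'\|_\infty Q$, this proves (11). ∎

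**Lemma 3.** *(a) Everywhere $|bq(T)|\le\delta$. For each vacancy $j$,*

$$
T\le\theta+o(1)\quad\text{for }x\ge x_j,\ \ |y-y_j|\le r,\ \ t_j\le t\le t_j+t_*. \tag{12}
$$

*(b) Everywhere,*

$$
\xi\equiv V(T)-\tfrac12|\nabla T|^2\ge-K\sqrt\delta . \tag{13}
$$

*Proof.* (a) Put $x_0=x_j-4R$. Let $u$ solve (3) with $b=-1$ on vacancy $j$ and $b=\varepsilon$ elsewhere. Start it at time $x_0/v$ from

$$
U(3R-|x-x_0|)+K\varepsilon\,e^{-(|x-x_0|-2R)_+/2},
$$

and run it for a time $6R/v$. By comparison, $T\le u$.

By (9), $U(R-|x-x_0|)-\varepsilon/K_1$ is a stationary subsolution for large $K_1$. Together with Lemma 1(a), this verifies the assumptions of Lemma 2. Hence $q(T)\le q(u)\le\delta$ on the vacancy while the band passes over it. At other times $q(T)=0$ there.

Lemma 2 also provides, at each time, a line $y=\text{const}$ through the vacancy on which $\int|\partial_x\Phi(u)|\,dx\le2\sigma+o(1)$. On this line $u\ge1-\varepsilon$ at $x_0$ and $u\le\theta+o(1)$ at $x_j$. The bound on the variation prevents $u$ from rising by more than $o(1)$ beyond $x_j$. Since $|u_y|\le\delta\ll1/r$, we obtain (12).

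(b) This is a perturbed form of Modica's inequality, proved by the usual method [16]. Let $w$ be the bounded solution of $w_t=\nabla^2w-w+bq(T)$ on $t\le\bar t$. Then $|w|+|\nabla w|\lesssim\delta$. The function $u=T-w$ solves $u_t=\nabla^2u+f(u)+g$ with $|g|+|\nabla g|\lesssim\delta$.

Put $G(u)=3-(u-\theta_1)^2$ and $\Pi=\frac12|\nabla u|^2-V(u)-\eta G(u)$. Where $\Pi>0$ and $\nabla\Pi=0$, we have $|\nabla u|^2\ge2\eta$ and $|D^2u|^2\ge(f-\eta G')^2$. Direct differentiation then gives

$$
(\partial_t-\nabla^2)\Pi\le\eta G'f-\eta^2G'^2-2\eta|\nabla u|^2+K\delta\le-4\eta^2+K'\delta,
$$

because $G'f\le0$ on $[0,1]$. The right side is strictly negative when $\eta$ is a large multiple of $\sqrt\delta$. Applying this along a sequence of approximate maxima of the bounded function $\Pi$ shows that $\Pi\le0$. ∎

Next we estimate how much reactant is consumed behind a stopped front. For a position $x_w$, let $S$ be the solution of (1) after all vacancies with $x_j<x_w$ have been filled. Thus $S=P$ until $t_w=x_w/v$.

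**Lemma 4.** *There is a constant $K_3$ such that $S$ satisfies the conclusions of Lemma 2 for all $t\le t_d\equiv t_w+(W_0-K_3)/v$. At time $t_d$,*

$$
b_S\le-\kappa\omega/2\ \text{ for }x\le x_w-\omega,\qquad S\le K\varepsilon\ \text{ for }x\le x_w-KW. \tag{14}
$$

*Proof.* Let $t_w\le t\le t_d$. By (5) and $q(S)\le1+K\varepsilon$,

$$
b_S\ge\kappa(x-vt+W_0-K)\qquad\text{for }vt-2W_0\le x<x_w .
$$

Put $\Theta(z)=\frac12(z+\sqrt{1+z^2})$. We use the lower barrier with

$$
d=\min\{x_w-x,\ x-vt+(1+\delta_1)W_0\},\qquad
\eta=K_1\kappa\,[K_2+\Theta(vt-W_0-x)].
$$

We need it only for $x\ge vt-2W_0$, since it is negative at the left edge of that region. It exceeds $\theta$ only for $x<x_w$, where there are no vacancies. The constants are chosen in turn.

- For large $K_1$ and $K_2$, the derivative condition on $\eta$ holds and $b_Sq(u)\ge-\delta_0\eta/2$.
- On the trailing flank, where $d\in I$, we have $m=v$ and $\eta\le2K_1\delta_1\varepsilon$. So $mU'\ge K\eta$ for a small constant $\delta_1<0.4$.
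- On the leading flank, where $d\in I$, we have $\eta\le K_1(K_2+1)\kappa$ and $b_S\ge\kappa(K_3-K)$. So $b_Sq(u)\ge K\eta$ for large $K_3$.

Thus (9) gives a subsolution. By (5), it starts below $S$ up to $O(\sqrt\varepsilon)$. Its flanks stay at least $\delta_1W_0$ apart, so $\max_xS\ge1-K\sqrt\varepsilon$.

Lemma 1(a) confines $S$ and gives the second bound in (14). By (5), $\int e(P)\,dx\le2\sigma+K\varepsilon W$. Hence Lemma 2 applies on $[t-R/\varepsilon,t]$ for each $t\le t_d$.

Finally fix $x\le x_w-\omega$. The barrier gives $q(S)\ge1-K/W$ as long as $t_w\le t\le t_d$ and $vt-x\le(1+\delta_1/2)W_0$. Adding the consumption before $t_w$, we find at time $t_d$ that

$$
vA_S\ge\min\{vt_d-x,\ (1+\delta_1/2)W_0\}-K\ge W_0+\omega-K'.
$$

Since $\kappa W_0=\varepsilon$ and $\varepsilon^2\ll\kappa$, the first bound in (14) follows. ∎

### 4.3 Propagation of Disturbances Along the Front

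We must rule out a disturbance that runs ahead of a retracting end and leaves a deformed flame alive behind it. The next lemma shows that the flame changes slowly wherever it is not cut.

Fix $y_0$ and put

$$
\phi=\frac{e^{-|y-y_0|/r}}{2r},\qquad \langle F\rangle=\iint\phi F\,dx\,dy,\qquad E(t)=\langle e(T)\rangle-2\sigma .
$$

**Lemma 5.** *Suppose there is no cut with $|y-y_0|\le rR$ and $t_0\le t\le t_0+t_r$.*

*(a) At some time in this interval, $T\ge1-1/R$ at a point with $|y-y_0|\le r$.*

*(b) If $E(t_0)\le r^{-2}$, then $\int_{t_0}^{t_0+t_r/2}\langle T_t^2\rangle\,dt\le R^4r^{-6/5}$.*

*Proof.* By (3) and Lemma 3(a),

$$
E'\le-\tfrac12\langle T_t^2\rangle+r^{-2}\langle T_y^2\rangle+KR\delta^2. \tag{15}
$$

Multiplying (3) by $\phi\,(x-vt)T_x$ and integrating by parts gives

$$
\langle\xi+T_y^2\rangle=\langle(x-vt)T_x\,(T_t-bq)\rangle+\iint\phi'(x-vt)T_xT_y .
$$

We use $\langle(x-vt)^2T_x^2\rangle\lesssim R^3$, the lower bound (13), and the Cauchy–Schwarz inequality. They yield

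$$
Z\equiv\langle|\xi|+T_y^2\rangle\lesssim R^{3/2}\langle T_t^2\rangle^{1/2}+R^3r^{-2}. \tag{16}
$$

We next bound $E$ from below. Put $M(y)=\max_xT$ and $\Delta(y)=2(\sigma-\Phi(M))_+$. Then $\int e\,dx\ge2\sigma-\Delta$.

Within a distance $V(M)^{2/3}/K$ of the maximum, Hölder continuity of $T_x$ gives $V(T)-T_x^2/2\ge V(M)/2$. The left side equals $\xi+T_y^2/2$. Hence $\int\phi V(M)^{5/3}dy\lesssim Z$.

If $M(y)\ge\theta/2$, then $\Delta\lesssim V(M)$. If $M(y)<\theta/2$ and $|y-y_0|\le rR$, the absence of a cut makes $M$ exceed $\theta$ within distance $R$. Since $M$ is Lipschitz, it follows that $\int_{y-R}^{y+R}V(M)\ge1/K$. Combining the two cases with Jensen's inequality and (16), we get

$$
-E\le\int\phi\Delta\,dy\lesssim RZ^{3/5}+e^{-R}\lesssim R^2\langle T_t^2\rangle^{3/10}+R^3r^{-6/5}. \tag{17}
$$

Let $\mathcal D(t)=\int_{t_0}^t\langle T_t^2\rangle$. By (16) and $t-t_0\le r^{14/5}$, we have $r^{-2}\int_{t_0}^tZ\le\mathcal D/4+KR^3r^{-6/5}$. Integrating (15) therefore gives

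$$
\mathcal D(t)\le4E(t_0)-4E(t)+KR^3r^{-6/5}. \tag{18}
$$

(a) Since $|E|\lesssim R$, (18) gives $\langle T_t^2\rangle\lesssim R/t_r$ at some time. At that time $\int\phi\Delta\ll R^{-2}$, by (17). The claim follows from $\Delta\ge(1-M)_+^2/K$.

(b) Now (17) and (18) give, for almost every $t$,

$$
\mathcal D\le KR^2(\mathcal D')^{3/10}+KR^3r^{-6/5}.
$$

Suppose that $\mathcal D$ exceeded $R^4r^{-6/5}$ at time $t_0+t_r/2$. From then on $\mathcal D'\ge(\mathcal D/(2KR^2))^{10/3}$. This would make $\mathcal D$ infinite within a further time $O(R^{-8/3}t_r)$, which is impossible. ∎

Let $t_w\le t_0\le t_d$ and $t_0+t_r\le\bar t$. We call $(y_0,t_0)$ *clear* for $x_w$ if the region

$$
|y-y_0|\le Y_1+s(t_0-t)_+,\qquad t\le t_0+t_r,
$$

contains no cut, and no point $(y_j,t_j)$ with $x_j<x_w$.

**Lemma 6.** *If $(y_0,t_0)$ is clear, then $|T-S|+|A_T-A_S|\le\varepsilon^2$ at time $t_0$ for $|y-y_0|\le Y$.*

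*Proof.* We work in the cone $t\le t_0$, $D\ge0$, where

$$
D(y,t)=2Y+s(t_0-t)-|y-y_0|.
$$

A vacancy affects $T$ only after time $t_j-R/v$, and $2Y+sR/v\ll Y_1$. So $T$ and $S$ solve the same equations in the cone. Put $w=T-S$, which vanishes for $t\le0$.

Suppose that $|w|\le s^3$ in the cone up to a time $t'$. Since $q'\ge0$ and $b_S\le\varepsilon$,

$$
|w|_t-\nabla^2|w|\le(f'(S)+Ks^3)|w|+Kk\int_{-\infty}^t|w| . \tag{19}
$$

Let $\psi=p(S)+s^3$, so that $\psi\ge s^3/2$. Using $pp'=-f$, we compute

$$
(\partial_t-\nabla^2-f'(S))\psi=p'b_Sq(S)+p''(2V(S)-|\nabla S|^2)-f'(S)s^3\ge-Ks^3\psi .
$$

Here we used (11), and the fact that $p$ is bounded below where $f'\ge0$.

Multiply $\psi$ by $\exp\{\frac s2[\pm(y-y_0)-2Y-s(t_0-t)]\}$. This adds $s^2\psi/4+O(s\delta)$ to the last expression. As $k\ll s^7$, both products are supersolutions of (19). Twice their sum dominates $|w|$ on the sides of the cone. Hence

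$$
|w|\lesssim e^{-sD/2}\qquad\text{up to time }t'. \tag{20}
$$

For $D\ge s^{-2}$, this is smaller than any power of $\varepsilon$.

Now take $(y,t)$ in the cone with $t\le t'+s^{-3}$. At time $t-3rR/s$, all points with $|y'-y|\le rR$ have $D\ge2rR$. By (20) and interior estimates, $w$ and $\nabla w$ are negligible there. Lemma 4 then gives $E\le r^{-2}$ at that time, for the weight centered at $y$.

Since $(y_0,t_0)$ is clear, Lemma 5(b) applies from that time on. It covers the time $t$, because $3rR/s\ll t_r$. The increment $T(t)-T(t-s^{-3})$ therefore has squared $L^2$ norm at most $Ks^{-3}R^4r^{-1/5}=KR^{-78}$ on any unit disc centered at height $y$.

The increment is Lipschitz in space, so at the center it is $O(R^{-78/4})\ll s^3$. Over the same interval $S$ changes by $O(s^{-3}\delta)$. Also $w$ is negligible at $(y,t-s^{-3})$, by (20). Thus $|w|\le s^3$ at $(y,t)$.

By induction, (20) holds in the whole cone. Integrating it in time bounds $A_T-A_S$, and the lemma follows. ∎

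### 4.4 Derivation of the Extinction Bound

**Lemma 7.** *Let $t_j+t_*\le\bar t$. Then the region*

$$
|y-y_j|\le2Y_1+s(t_j-t)_+,\qquad t\le t_j+t_*,
$$

*contains either a cut or the point $(y_i,t_i)$ of a vacancy with $x_i<x_j$.*

*Proof.* Suppose not, and take $x_w=x_j$. Then $(y_j,t_d)$ is clear. By Lemmas 4 and 6, and because $b$ decreases in time,

$$
b\le-\kappa\omega/3\qquad\text{for }x\le x_j-\omega,\ \ |y-y_j|\le Y,\ \ t\ge t_d .
$$

This depletion drives the trailing edge forward. In $|y-y_j|\le Y$ we use the upper barrier with

$$
\begin{gathered}
d=x-X(t)+\zeta(y),\qquad X(t)=x_j-K_4W+\kappa(t-t_d),\\
\eta=K_1\kappa+\frac{K_1\varepsilon}{1+e^{-\delta_0(d-\omega)}},
\end{gathered}
$$

where $\zeta$ is centered at $y_j$. We run it as long as $X\le x_j-2\omega$. Here $m\ge-2\kappa$, and for large $K_1$ the terms in (9) are controlled as follows.

- The term $mU'$ is absorbed by the first part of $\delta_0\eta$.
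- Where $b>0$ we have $d\ge\omega$, so the second part of $\delta_0\eta$ absorbs $bq(u)$.
- Where $d\in I$ we have $\eta\lesssim\kappa$, while $-bq(u)\ge\kappa\omega/K\gg\kappa$.

For large $K_4$, the initial ordering holds up to $O(\varepsilon)$, by (14) and Lemma 6. The ordering on $|y-y_j|=Y$ holds as in Lemma 1(a).

The point $X$ reaches $x_j-3\omega$ after a time $O(W^2/\varepsilon)\ll t_*$. Throughout the following interval of length $t_r$, the barrier and (12) give

$$
T\le\theta+o(1)\qquad\text{for }x\notin[x_j-4\omega,\,x_j],\ \ |y-y_j|\le r.
$$

By Lemma 5(a), however, $T\ge1-1/R$ somewhere in the remaining thin strip during this interval.

By (13), $|T_x|\le K(|1-T|+\delta^{1/4})$. Integrating in $x$ from that point gives

$$
|1-T|\lesssim e^{4K\omega}/R=W^{4KK_0}/R\qquad\text{at }x=x_j.
$$

Since $W\le R^a$, this tends to zero if $a<1/(4KK_0)$. That contradicts (12). ∎

*Proof of Theorem 2.* By (10), for any $\tau\ge0$ a cut spreads over a distance $2Y_1+s\tau$ within a time

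$$
\frac\tau2+\frac{\ell}{2v}. \tag{21}
$$

Here we used $R^3Y_1=1/(R\varepsilon)\ll\ell/v$.

*Every vacancy is followed by a cut.* We claim that $(y_j,t_j+2t_*)$ is a cut whenever $t_j+2t_*\le\bar t$. We use induction on the column $x_j=0,\ell,2\ell,\dots$ and apply Lemma 7.

If the lemma gives a cut at a time $t'$, the claim follows from (21) with $\tau=(t_j-t')_+$. Otherwise it gives an earlier vacancy $i$, and $(y_i,t_i+2t_*)$ is a cut by induction. In that case $\tau=t_j-t_i\ge\ell/v$, so the delay (21) is at most $\tau$. The claim follows again.

*The band hypothesis improves itself.* Fix $y$ and $t\le\bar t$. Put $t_0=t-3t_*$ and $x_w=vt_0$, so that $S=P$ at time $t_0$.

Suppose first that $(y,t_0)$ is clear. By Lemma 6, $T\le\varepsilon$ at time $t_0$ for $|x-vt_0|\ge KW$ and $|y'-y|\le Y$. Lemma 1(a) then gives $T(x,y,t)\le\theta$ for $|x-vt|\ge K(W+\sqrt R)$, and in particular for $|x-vt|\ge R/2$.

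Suppose instead that $(y,t_0)$ is not clear. Its region contains a cut, or a vacancy with $t_j<t_0$, which gives a cut at time $t_j+2t_*$. In both cases (21) shows that $(y,t)$ is a cut.

Thus the band hypothesis holds up to $\bar t$ with $R/2$ in place of $R$. Exponential decay outside this narrower band, together with Lemma 1(a), extends the original hypothesis to $\bar t+1$. It therefore holds for all times.

*The burnt depth.* By the claim and (10), burning at height $y$ has ended for good by the time $t_j+2t_*+2R^3|y-y_j|+3R^4$. Before then it is confined to $x\le vt+R$. Since $vt_*\lesssim\sqrt R$ and $2vR^3\le\sqrt\varepsilon$, we obtain (8). ∎

## 5 Summary and Discussion

We have located the extinction threshold of the model (1) exactly, throughout the range (2). Mean field theory gives a flame with no growing modes for every $c\ge1-\varepsilon/3$. In the random medium, the incoming flame stops almost surely for every $c<1$. Its asymptotic velocity thus jumps from zero to $v>0$ at $c=1$, and no moving front remains to roughen.

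The cell size may be any fixed fraction of the thermal diffusion length, provided $\varepsilon$ is small enough. A long-ranged thermal field is therefore not sufficient for mean field behavior.

The burnt depth diverges with exponent $1/2$. This equals the correlation length exponent reported in [1], but its origin here is different. It is the depth at which a triangle ahead of the flame first contains a vacancy.

The results have the following limits.

- They require an ignition temperature and a stable hot state. They do not cover the prefactor $T^{3/2}$ or the parameter values simulated in [1], so they restrict the proposed generality of that work without contradicting its simulations.
- The incoming flame is the steady one. We have excluded growing modes for it, but have not proved nonlinear stability or treated other ignitions.
- The formal theory of [11] suggests that free ends retract until $W$ is of order $1/\varepsilon$. Our proof reaches only a small power of $1/\varepsilon$. Whether $c^*=1$ in the whole of that larger range remains open.
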